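\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{Optimal appointment schedules for long sessions are dome-shaped}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the classical problem of booking $n+1$ customers with IID service times at a single server so as to minimize a weighted sum of expected waiting and idle times. Three decades of computation indicate that the optimal gaps between appointments form a \emph{dome}: they rise, level off, and fall. We prove this for exponential service times, every ratio of the two costs, and all sufficiently large $n$. The statement concerns the exact optimizer and involves no rescaling. Most of the picture holds for every log-concave service density on $(0,\infty)$. For every $n$, each optimal gap is strictly shorter than the optimal gap of the stationary problem, and the deficit is exponentially small in the distance to the nearer end of the session. For large $n$, the gaps are unimodal once a bounded number of initial gaps is removed, and the longest gap lies within a bounded distance of the middle.
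\end{abstract}

\section{Introduction}

We consider a server that sees a fixed number of statistically identical customers by appointment. The appointment times are chosen in advance. Short gaps between appointments make customers wait, and long gaps leave the server idle. The expected cost is a convex function of the gaps, so a minimizer can be computed, and such computations produce a familiar picture. The first gaps are short and increase, the gaps in the middle are almost equal, and the last gaps decrease. This pattern is known as the \emph{dome}, or \emph{plateau dome}. It is one of the best known findings on appointment scheduling, but to our knowledge the evidence for it has been numerical, even for exponential service times.

Asymptotic theory has so far addressed the cost of the flat part. Armony, Atar and Honnappa \cite{AAH} derived a Brownian optimization problem for appointment schedules and showed that a constant drift solves it in the limit of a large horizon. Zhou, Ding, Huh and Wan \cite{ZDHW} showed that equal spacing is asymptotically optimal in the model studied here. Such results cannot detect a dome. As we shall see, the whole deviation from equal spacing saves only a bounded amount of cost, and in the middle of the session consecutive optimal gaps differ by an amount that is exponentially small in $n$.

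Our starting point is an exact form of the optimality conditions. Let $p_j$ be the probability that customer $j$ does not wait, and let $q_j$ be the expected size of the busy period that this customer then initiates, with extra weight on the last customer. A schedule is optimal exactly when $p_jq_j=1$ for all $j$. Here $p_j$ depends only on earlier gaps and $q_j$ only on later ones. We compare a schedule with its own shift and with constant schedules by counting sign changes. To prove monotonicity near the ends, we optimize over monotone schedules and show that the multipliers of the monotonicity constraints vanish. In the middle we identify the exact asymptotics of the differences between consecutive gaps.

The main contributions are the following.
\begin{enumerate}
\item[(i)] For exponential service times and any cost ratio, the optimal schedule is dome-shaped for all large $n$ (Theorem~\ref{thm:dome}).
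\item[(ii)] For log-concave service times and every $n$, the stationary optimal gap is a strict upper bound on all optimal gaps, and is approached exponentially fast away from the ends (Theorem~\ref{thm:plateau}).
\item[(iii)] For log-concave service times and large $n$, the dome shape holds outside a bounded initial segment, and we locate the top (Theorem~\ref{thm:shape}).
\end{enumerate}
We do not prove the dome shape for small $n$, and our model has no no-shows. These limitations are discussed in \S\ref{sec:concl}.

The paper is organized as follows. The model and the results are stated in \S\ref{sec:setting}. The plateau is treated in \S\ref{sec:plateau}, the two ends in \S\ref{sec:ends}, and the top of the dome in \S\ref{sec:top}.

\medskip
We briefly review related work. The model with exponential service times goes back to Pegden and Rosenshine \cite{PR} and Wang \cite{Wang}. The dome was reported by Wang \cite{Wang}, Denton and Gupta \cite{DG}, Robinson and Chen \cite{RC}, and Hassin and Mendel \cite{HM}; see also the survey \cite{CV}. With exponential service times, our model is that of \cite{HM} with full attendance. Kuiper, Mandjes and de Mast \cite{KMM} study the stationary problem, and Begen and Queyranne \cite{BQ} establish discrete convexity of the cost. A linear analogue of the dome is the U-shape of minimizers of quadratic forms with completely monotone kernels, proved by Alfonsi and Schied \cite{AS} and Schied and Strehle \cite{SS}. Our sign-change arguments rest on Karlin's theory of total positivity \cite{Karlin}, and are in the spirit of the zero-number method for parabolic equations \cite{Ang}.

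\paragraph{Notation}
We write $\one$ for the indicator function of $[0,\infty)$. A function on $\R$, or a sequence, is of \emph{type} $(+,-)$ if it is nonnegative on an initial interval and nonpositive on the remaining interval. Either interval may be empty. Types such as $(-,+)$ and $(-,+,-)$ are defined in the same way. Convolution with a log-concave density, or with a positive log-concave sequence on $\Z_+$, preserves type $(+,-)$ \cite{Karlin}. The letter $C$ denotes a finite constant that may depend on the service law and the cost ratio, but not on $n$ or on running indices.

\section{Problem setting}\label{sec:setting}

\subsection{Model and optimization problem}

Customers $0,1,\dots,n$ arrive punctually and are served in order. Let $x_j$ be the \emph{gap} between the appointments of customers $j-1$ and $j$, and let $S_j$ be the service time of customer $j-1$. The $S_j$ are IID copies of a random variable $S$, normalized so that $\E S=1$. The following is in force throughout.

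\begin{assumption}\label{ass}
$S$ has a density $g$ that is positive and log-concave on $(0,\infty)$ and vanishes elsewhere.
\end{assumption}

Examples are the exponential law, gamma and Weibull laws with shape at least one, and normal laws conditioned to be positive. Under Assumption~\ref{ass}, the set of $\theta$ with $\E e^{\theta S}<\infty$ is an open interval containing $0$, and $e^{\theta s}g(s)$ is bounded for each such $\theta$. For every $c>1$ there is $\theta_c>0$ with $\E e^{\theta_c(S-c)}=1$.

The waiting times and idle times are
\[
W_0=0,\qquad W_j=(W_{j-1}+S_j-x_j)^+,\qquad I_j=(x_j-W_{j-1}-S_j)^+ .
\]
Given a cost ratio $\gamma>0$, the problem is to minimize
\[
J_n(x)=\sum_{j=1}^n\big(\E W_j+\gamma\,\E I_j\big),\qquad x\in[0,\infty)^n .
\]

Let $x^*>1$ be the unique solution of $D(x^*)=\gamma$, where
\[
D(c)=\sum_{m\ge1}\PP(S_1+\dots+S_m>mc),\qquad c>1.
\]
The function $D$ is continuous and decreases strictly from $\infty$ to $0$. The number $x^*$ is the optimal gap for the stationary $D/G/1$ queue. Let $\beta>0$ be the minimizer of $\theta\mapsto\E e^{\theta(S-x^*)}$, and put
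\[
\rho=\E e^{\beta(S-x^*)}<1,\qquad \varphi_m=(m+1)^{-3/2}\rho^m .
\]
For exponential service times, $\rho=x^*e^{1-x^*}$.

\subsection{Main results}

The minimizer of $J_n$ is unique (Lemma~\ref{lem:foc}), and we denote it by $x^{(n)}$.

\begin{theorem}\label{thm:dome}
Let the service times be exponential. For every $\gamma>0$ there is $n_0$ such that for each $n\ge n_0$ there is an index $m$, with $|m-n/2|\le C$, for which
\[
x^{(n)}_1<x^{(n)}_2<\dots<x^{(n)}_m\qquad\text{and}\qquad x^{(n)}_{m+1}>x^{(n)}_{m+2}>\dots>x^{(n)}_n .
\]
\end{theorem}

The next two results require only Assumption~\ref{ass}.

\begin{theorem}\label{thm:plateau}
For all $n\ge1$ and $1\le j\le n$,
\[
0<x^*-x^{(n)}_j\le C(\varphi_j+\varphi_{n-j}).
\]
Moreover, $J_n(x^*,\dots,x^*)-J_n(x^{(n)})\le C$.
\end{theorem}

\begin{theorem}\label{thm:shape}
There are constants $\kappa_L,\kappa_R>0$ such that, as $\min(j,n-j)\to\infty$,
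\begin{equation}\label{eq:incr}
x^{(n)}_{j+1}-x^{(n)}_j=\kappa_L\varphi_j-\kappa_R\varphi_{n-j}+o(\varphi_j+\varphi_{n-j}).
\end{equation}
There are also $j_0$ and $n_0$ such that for each $n\ge n_0$ there is an index $m$, with $|m-n/2|\le C$, for which $x^{(n)}_{j_0}<\dots<x^{(n)}_m$ and $x^{(n)}_{m+1}>\dots>x^{(n)}_n$.
\end{theorem}

By \eqref{eq:incr}, the rate in Theorem~\ref{thm:plateau} is sharp.

\subsection{Sessions and optimality conditions}\label{sec:foc}

A \emph{session} is a set of customers of one of four kinds: finite, $\{0,\dots,n\}$; \emph{opening}, $\{0,1,\dots\}$; \emph{closing}, $\{\dots,n-1,n\}$; or stationary, $\Z$. A schedule assigns a real gap $x_j$, possibly negative, to each pair $j-1,j$ of customers. We write $u_j=x^*-x_j$, and call a schedule \emph{admissible} if $u_j\ge0$ for all $j$ and $U=\sum_ju_j<\infty$. In infinite sessions we use only admissible schedules and constant schedules $c>1$. The last customer, if there is one, has weight $w_n=1+\gamma$. All other customers have weight $w_k=1$.

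Put $Z_{ik}=\sum_{l=i+1}^k(S_l-x_l)$, so that $W_k=\max_{i\le k}Z_{ik}$. Define
\begin{align*}
F_j(y)&=\PP(W_j\le y),& p_j&=F_j(0),\\
G_j(y)&=\sum_{k\ge j}w_k\,\PP(y+Z_{jl}\ge0\text{ for }j\le l\le k),& q_j&=G_j(0),
\end{align*}
as well as $\pi_j=p_jq_j$ and
\begin{equation}\label{eq:D}
D_j=\sum_{k\ge j}w_k\PP(W_j>0,\dots,W_k>0)=\sum_{i<j\le k}w_k\,p_i\,\PP(Z_{il}\ge0\text{ for }i\le l\le k).
\end{equation}
The functions $F_j$ and $G_j$ are nondecreasing and vanish on $(-\infty,0)$. When any gap is increased, $F_j$ weakly increases, while $G_j$ and $D_j$ weakly decrease. With the operators
\[
K_c\psi(y)=\one(y)\,\E\psi(y+c-S),\qquad T_c\psi(y)=\one(y)\,\E\psi(y+S-c),
\]
we have $F_j=K_{x_j}F_{j-1}$ and $G_{j-1}=\one+T_{x_j}G_j$. Since $D_j=\E[G_j(W_j);W_j>0]$,
\begin{equation}\label{eq:step}
D_{j+1}=\E G_j(W_j)-1=D_j+\pi_j-1,
\end{equation}
with the convention $D_{n+1}=\gamma$.

For the stationary session with constant gap $c>1$ we write $W^c,F^c,G^c,p^c,q^c$, and we use a star when $c=x^*$. Thus $F^c=\lim_mK_c^m\one$, which is log-concave, and $G^c=\sum_{m\ge0}T_c^m\one$, which grows linearly. By stationarity, $D_j$ is the mean number of gaps since the start of the current busy period, which is $-\frac{d}{dc}\E W^c$. Spitzer's identity $\E W^c=\sum_m m^{-1}\E Z_{0m}^+$ \cite{Asm} and \eqref{eq:step} give
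\[
D_j=D(c),\qquad p^cq^c=1.
\]

For an admissible schedule,
\begin{equation}\label{eq:dom}
W_k\le W^*_k+U,\qquad G_j(y)\le(1+\gamma)G^*(y+U),\qquad \PP(y+Z_{ik}\ge0)\le e^{\beta(y+U)}\rho^{k-i}.
\end{equation}
Hence $F_j$, $G_j$ and $D_j$ converge whenever the schedule converges coordinatewise with $U$ bounded, and this remains true if either end of the session recedes to infinity. We refer to this as \emph{continuity}.

Call a schedule \emph{balanced} if $D_j=\gamma$ for every gap $x_j$.

\begin{lemma}\label{lem:foc}
A balanced schedule satisfies $\pi_j=1$ and $x_j>0$ for every gap $x_j$. Each finite, opening or closing session has at most one balanced schedule. The finite session has one, and it is the unique minimizer of $J_n$.
\end{lemma}

We also need a known local limit theorem. Write $K=K_{x^*}$ and $T=T_{x^*}$.

\begin{lemma}\label{lem:llt}
There are linear functionals $\Lambda_K$ and $\Lambda_T$, each given by integration against a positive density on $[0,\infty)$, with the following properties. Let $\theta>0$ and let $\psi$ be continuous on $[0,\infty)$ and zero on $(-\infty,0)$.

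(i) If $|\psi(y)|\le e^{-(\beta+\theta)y}$, then $|K^m\psi(0)|\le C_\theta\varphi_m$ and $K^m\psi(0)/\varphi_m\to\Lambda_K(\psi)$.

(ii) If $|\psi(y)|\le e^{(\beta-\theta)y}$, then $|T^m\psi(0)|\le C_\theta\varphi_m$ and $T^m\psi(0)/\varphi_m\to\Lambda_T(\psi)$.

\noindent In particular, $\Lambda_K(K\psi)=\rho\Lambda_K(\psi)$ and $\Lambda_T(T\psi)=\rho\Lambda_T(\psi)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:foc}]
For a balanced schedule, \eqref{eq:step} gives $\pi_j=1$. So $p_j>0$, which forces $x_j>0$.

Since $\sum_jI_j=W_n+\sum_j(x_j-S_j)$, we have $J_n(x)=\sum_kw_k\E W_k+\gamma\sum_j(x_j-1)$. This is convex on $\R^n$. It is coercive, because $J_n(x)\ge\min(1,\gamma)\sum_j\E|W_{j-1}+S_j-x_j|$. Let $\iota_k$ be the a.s.\ unique index with $W_k=Z_{\iota_kk}$. Then $D_j=\sum_kw_k\PP(\iota_k<j\le k)$ and $\partial J_n/\partial x_j=\gamma-D_j$. So the minimizers over $\R^n$ are the balanced schedules, and they lie in $(0,\infty)^n$.

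Let $x$ and $x'$ be balanced schedules for the same session. Then
\[
\sum_kw_k\,\E\big[(W_k-Z_{\iota'_kk})+(W'_k-Z'_{\iota_kk})\big]=\sum_j(x'_j-x_j)(D_j-D'_j)=0,
\]
where the rearrangement is justified by $\sum_j|x_j-x_j'|<\infty$. All terms on the left are nonnegative, so the events $\{W_k=0\}$ and $\{W'_k=0\}$ coincide a.s.\ for each $k$. On the event $\{W_{k-1}=0\}$, which has positive probability, they are $\{S_k\le x_k\}$ and $\{S_k\le x_k'\}$. Hence $x_k=x_k'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:llt}]
Let $(Y_m)$ be a non-lattice random walk from $0$ with mean zero and finite variance. By \cite[Proposition 2.1]{ABKV}, there is a positive function $v$ of at most linear growth such that
\[
m^{3/2}\,\E[e^{-\theta Y_m};\,Y_1,\dots,Y_m\ge0]\to\int_0^\infty e^{-\theta y}v(y)\,dy\qquad\text{for all }\theta>0.
\]
By the continuity theorem for Laplace transforms, $e^{-\theta y}$ may be multiplied by any bounded continuous function. Now tilt the law of $S$ by $e^{\beta(S-x^*)}/\rho$, so that $S-x^*$ has mean zero. With $Y$ the walk with steps $S-x^*$, and $\tilde\E$ the tilted expectation,
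\[
T^m\psi(0)=\rho^m\,\tilde\E[e^{-\beta Y_m}\psi(Y_m);\,Y_1,\dots,Y_m\ge0].
\]
This gives (ii). Part (i) follows in the same way from the walk $-Y$.
\end{proof}

\section{The plateau}\label{sec:plateau}

In this section we prove Theorem~\ref{thm:plateau} and identify the limits of $x^{(n)}$ near the two ends.

\begin{proposition}\label{prop:profiles}
The limits $L_j=\lim_nx^{(n)}_j$ and $R_j=\lim_nx^{(n)}_{n+1-j}$ exist for all $j\ge1$. The balanced opening schedule is $x_j=L_j$, and the balanced closing schedule is $x_j=R_{n+1-j}$. Moreover, $0<x^*-L_j\le C\varphi_j$ and $0<x^*-R_j\le C\varphi_j$.
\end{proposition}

The proofs rest on three lemmas. The first is the comparison principle that is used throughout the paper.

\begin{lemma}\label{lem:cross}
Let $\Phi_i\ge0$ and $\Psi_i$, $0\le i\le m$, be functions of at most linear growth that vanish on $(-\infty,0)$.

(i) Suppose that $\Phi_i=K_{c_i}\Phi_{i-1}$, $\Psi_i=K_{c'_i}\Psi_{i-1}$, and $s_i:=\sum_{l>i}(c_l-c'_l)\ge0$ for all $i$. If $\Phi_0(\cdot+s_0)-\Psi_0$ is of type $(+,-)$, then so is $\Phi_m-\Psi_m$.

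(ii) Suppose that $\Phi_{i-1}=\one+T_{c_i}\Phi_i$, $\Psi_{i-1}=\one+T_{c'_i}\Psi_i$, and $s_i:=\sum_{l\le i}(c'_l-c_l)\ge0$ for all $i$. If $\Phi_m(\cdot+s_m)-\Psi_m$ is of type $(+,-)$, then so is $\Phi_0-\Psi_0$.
\end{lemma}

We shall often combine this with the remark that a function of type $(+,-)$ that is negative at $0$ is nonpositive on $[0,\infty)$. In a session that ends at $n$, put $h_j=T_{x_{j+1}}\cdots T_{x_n}\one$. Note that $h_j(0)>0$.

\begin{lemma}\label{lem:compare}
(a) Let the session start at $0$, and let $x_j\ge x_i$ for all $i\le j$. If $\lambda\ge1$ and $p_j\le\lambda p_{j-1}$, then $F_j\le\lambda F_{j-1}$. If this holds with $\lambda=1$, and $c=x_j>1$, then $p_j>p^c$.

(b) Let the session end at $n$, and let $x_j\ge x_k$ for all $k\ge j$. If $\nu\ge0$ and $q_j-q_{j-1}\le\nu h_{j-1}(0)$, then $G_j-G_{j-1}\le\nu h_{j-1}$. If this holds with $\nu=0$, and $c=x_j>1$, then $q_j<q^c$.

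(c) Let $c>1$. If the session starts at $0$, $x_i\le c$ for $i\le j$, and $p_j>p^c$, then $F_j\ge F^c$. If the session ends at $n$, $x_k\le c$ for $k>j$, and $q_j<q^c$, then $G_j\le G^c$.
\end{lemma}

Let $\omega_j$ equal $\varphi_j+\varphi_{n-j}$ in a finite session, $\varphi_j$ in the opening session, and $\varphi_{n-j}$ in the closing session.

\begin{lemma}\label{lem:sens}
There is $\delta>0$ such that, for admissible schedules $x\le x'$ with $x'_j=x^*$,
\begin{equation}\label{eq:sens}
D_j(x)\ge D_j(x')+\delta\,p_{j-1}(x')\min(u_j,x^*).
\end{equation}
The constant schedule $x^*$ satisfies $D_j\ge\gamma-C\omega_j$. Consequently, if $x$ is admissible and $D_j(x)\le\gamma$, then $\min(u_j,x^*)\le C\omega_j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:plateau}]
Let $c=x_j$ be a largest gap of $x^{(n)}$. To show that $c<x^*$ we may assume $c>1$. If $p_j\le p_{j-1}$, which is automatic for $j=1$, then $p_j>p^c$ by Lemma~\ref{lem:compare}(a). Otherwise $q_j<q_{j-1}$, and $q_j<q^c$ by Lemma~\ref{lem:compare}(b). Since $p_jq_j=1=p^cq^c$, in either case both $p_j>p^c$ and $q_j<q^c$ hold. By Lemma~\ref{lem:compare}(c), $F_j\ge F^c$ and $G_j\le G^c$. Therefore
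\[
\gamma=\E G_j(W_j)-1<\E G^c(W_j)-1\le \E G^c(W^c)-1=D(c),
\]
and so $c<x^*$. Thus $x^{(n)}$ is admissible. Its gaps are positive, so Lemma~\ref{lem:sens} gives $u_j\le C\omega_j$. Finally, by convexity,
\[
J_n(x^*,\dots,x^*)-J_n(x^{(n)})\le\sum_j\big(\gamma-D_j(x^*,\dots,x^*)\big)u_j\le C\sum_j\omega_j^2\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:profiles}]
By Theorem~\ref{thm:plateau} and continuity, every subsequential limit seen from either end is admissible and balanced, and satisfies the upper bounds. Lemma~\ref{lem:foc} then gives convergence.

Suppose $x_j=x^*$ in the opening schedule. Each partial sum of $x_j,x_{j+1},\dots$ is then at least the partial sum of $x_{j+1},x_{j+2},\dots$ of the same length. So $q_{j-1}\le q_j$ and $p_j\le p_{j-1}$. Lemma~\ref{lem:compare}(a) gives $p_j>p^*$. Since $q_j\ge q^*$, this contradicts $\pi_j=1$. Similarly, if $x_j=x^*$ in the closing schedule, then $p_j\ge p_{j-1}$ and $q_j\le q_{j-1}$. Lemma~\ref{lem:compare}(b) gives $q_j<q^*$, while $p_j\le p^*$, again a contradiction.
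\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Put $\zeta_i=\Phi_i(\cdot+s_i)-\Psi_i$. On $(-\infty,0)$ we have $\zeta_i\ge0$. For $y\ge0$ we have $\zeta_i(y)=\E\zeta_{i-1}(y+c'_i-S)$ in case (i), and $\zeta_{i-1}(y)=\E\zeta_i(y+S-c'_i)$ in case (ii). Since $g$ is log-concave, each step preserves type $(+,-)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
(a) Let $\lambda'>\lambda$. Apply Lemma~\ref{lem:cross}(i) to $\Phi_i=F_{i+1}$ and $\Psi_i=\lambda'F_i$, $0\le i<j$. Here $s_i=x_j-x_{i+1}\ge0$ and $\Psi_0=\lambda'\one$. So $F_j-\lambda'F_{j-1}$ is of type $(+,-)$. It is negative at $0$, hence nonpositive. Now let $\lambda'\downarrow\lambda$.

If $\lambda=1$, then $K_cF_{j-1}\le F_{j-1}$, so $K_c^mF_{j-1}$ decreases to $F^c$. The nonnegative right-continuous function $F_{j-1}-F^c$ is not identically zero, because $\E e^{\theta_cW_{j-1}}<\infty=\E e^{\theta_cW^c}$. Hence $p_j-p^c\ge K_c^m(F_{j-1}-F^c)(0)>0$ for large $m$.

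(b) Let $\nu'>\nu$. Apply Lemma~\ref{lem:cross}(ii) to $\Phi_i=G_{j+i}$ and $\Psi_i=G_{j-1+i}+\nu'h_{j-1+i}$, $0\le i\le n-j$. Here $s_i=x_j-x_{j+i}\ge0$. At $i=n-j$ the first function is constant on $[0,\infty)$ and the second is nondecreasing. Conclude as in (a).

If $\nu=0$, then $G_j\le\one+T_cG_j$, and iteration gives $G_j\le G^c$. Since $G_j$ is bounded and $G^c$ is not, $q^c-q_j\ge q^c-q_{j-1}=T_c(G^c-G_j)(0)>0$.

(c) Apply Lemma~\ref{lem:cross}(i) to $\Phi_i=F^c$, $\Psi_i=F_i$, and Lemma~\ref{lem:cross}(ii) to $\Phi_i=G_{j+i}$, $\Psi_i=G^c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sens}]
Each event in the first sum of \eqref{eq:D} grows when $x'$ is replaced by $x$. The event $\{W_j>0\}$ gains $\{W'_{j-1}=0,\ x_j<S_j\le x^*\}$. This proves \eqref{eq:sens}. For the constant schedule $x^*$ we have $p_i\ge p^*$. Compare the second sum in \eqref{eq:D} with its stationary version, which equals $\gamma$. This gives $\gamma-D_j\le\sum T^{k-i}\one(0)$, where the sum is over the pairs $i<j\le k$ with $i$ or $k$ outside the session. By Lemma~\ref{lem:llt}, the sum is at most $C\omega_j$.
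\end{proof}

\section{The two ends}\label{sec:ends}

\subsection{The closing profile}

\begin{proposition}\label{prop:closing}
$R_1<R_2<R_3<\cdots$.
\end{proposition}

The following lemma describes what happens where two consecutive gaps are equal.

\begin{lemma}\label{lem:flatclose}
Let $x$ be a nonincreasing admissible closing schedule. If $x_j=x_{j+1}>0$ and $q_j>q_{j-1}$, then $\pi_{j-1}\pi_{j+1}>\pi_j^2$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:closing}]
In the closing session, set $x_j=x^*$ for $j\le0$, and minimize
\begin{equation}\label{eq:rel}
\sum_{k\ge1}w_k\,\E\big[W_k(x)-W_k(x^*)\big]-\gamma U
\end{equation}
subject to $x^*\ge x_1\ge\dots\ge x_n$. The objective is convex, with partial derivatives $\gamma-D_j$. All terms of the sum are nonnegative, and the last grows at least like $(1+\gamma)U$, so a minimizer exists. Let $\mu_j\ge0$ be the multiplier of the constraint $x_{j+1}\le x_j$, for $0\le j<n$, and put $\mu_n=\mu_{n+1}=0$. The Kuhn--Tucker conditions and \eqref{eq:step} give
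\[
D_j-\gamma=\mu_{j-1}-\mu_j,\qquad \pi_j-1=-(\mu_{j+1}-2\mu_j+\mu_{j-1}),\qquad1\le j\le n.
\]

Suppose that $i\ge1$, $l\ge i+2$, $\mu_i=\mu_l=0$, and $\mu_j>0$ for $i<j<l$. Then $x_{i+1}=\dots=x_l$, $\pi_i<1$ and $\pi_l<1$. Also $\pi_j>1$ at the last maximizer of $\mu$ between $i$ and $l$. In particular the common gap is positive, and $\pi_j>\pi_{j-1}$ at the first $j>i$ with $\pi_j>1$. For a nonincreasing schedule, $p_j$ is nonincreasing in $j$, so $\pi_j>\pi_{j-1}$ implies $q_j>q_{j-1}$. By Lemma~\ref{lem:flatclose}, $\pi$ keeps increasing up to $l$. This contradicts $\pi_l<1$.

Hence there is $l\ge1$ such that $\mu_j>0$ for $1\le j<l$ and $\mu_j=0$ for $j\ge l$. Write $c=x_1=\dots=x_l$. If $c<x^*$, then $\mu_0=0$ and $D_1\le\gamma$. So Lemma~\ref{lem:sens} gives $x^*-c\le C\varphi_{n-1}$ for large $n$, and in particular $c>1$. For $j>l$ we have $D_j=\gamma$ and $\pi_j=1$, hence $x_j>0$. Thus $u_j\le C\varphi_{n-j}$ for all $j$.

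If $l\ge2$, then $\pi_l<1$. Since $F_j\ge F^c$ for $j\le l$, this gives $q_l<q^c$. By Lemma~\ref{lem:compare}(c), $G_l\le G^c$, and so $G_j\le G^c$ for $1\le j\le l$. By \eqref{eq:step}, $D_{j+1}\le D(c)$ for these $j$. In all cases, therefore,
\[
0\le\mu_j\le(n-j)\big(D(c)-\gamma\big),\qquad 1\le j\le n.
\]
Let $n\to\infty$, counting customers from the end. Since $D(c)\to\gamma$, a subsequence of the minimizers converges to a nonincreasing balanced closing schedule. By uniqueness, $R$ is nondecreasing.

For this schedule $p_j<p_{j-1}$ for every $j$. Indeed, its gaps are positive and tend to $x^*>x_j$ in the remote past, so the partial sums of $x_j,x_{j-1},\dots$ are at most those of $x_{j-1},x_{j-2},\dots$, and some are strictly smaller. Thus $q_j>q_{j-1}$. As $\pi\equiv1$, Lemma~\ref{lem:flatclose} excludes $x_j=x_{j+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flatclose}]
Put $c=x_j$. We first show that $p_{j-1}p_{j+1}\ge p_j^2$. By continuity we may assume that $x_i=x^*$ in the remote past. Apply Lemma~\ref{lem:cross}(i) to $\Phi_i=\lambda F_{i-1}$ and $\Psi_i=F_i$ for $i\le j$, starting where $F_{i-1}=F_i=F^*$. Here $s_i=x_i-x_j\ge0$, and the initial condition holds because $F^*$ is log-concave. For $0<\lambda<p_j/p_{j-1}$ we obtain $F_j\ge\lambda F_{j-1}$. Applying $K_c$ gives $p_{j+1}\ge\lambda p_j$.

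Next we show that
\begin{equation}\label{eq:hazard}
\frac{q_{j-1}}{h_{j-1}(0)}>\frac{q_j}{h_j(0)}.
\end{equation}
Let $a_1=b_1=g(\cdot+c)\one$, $a_{m+1}=K_{x_{j+m}}a_m$ and $b_{m+1}=K_{x_{j+m+1}}b_m$. These are the subprobability densities of the walks $Z_{j-1,\cdot}$ and $Z_{j,\cdot}$ after $m$ steps, killed below $0$. Let $\bar a_m$ and $\bar b_m$ be their masses, with $\bar a_0=\bar b_0=1$. Since $a_1$ is log-concave, Lemma~\ref{lem:cross}(i) shows that $\lambda a_m-b_m$ is of type $(+,-)$ for every $\lambda>0$. So $b_m/\bar b_m$ stochastically dominates $a_m/\bar a_m$. As $x_{j+m+1}\le x_{j+m}$, it follows that $\bar b_{m+1}/\bar b_m\ge\bar a_{m+1}/\bar a_m$. With $M=n-j$,
\[
\frac{q_{j-1}}{h_{j-1}(0)}=\gamma+\sum_{m=0}^{M+1}\frac{\bar a_m}{\bar a_{M+1}}>\gamma+\sum_{m=0}^{M}\frac{\bar a_m}{\bar a_M}\ge\gamma+\sum_{m=0}^M\frac{\bar b_m}{\bar b_M}=\frac{q_j}{h_j(0)}.
\]

Finally, suppose $\nu\ge0$ and $q_{j+1}-q_j\le\nu h_j(0)$. Lemma~\ref{lem:compare}(b) gives $G_{j+1}-G_j\le\nu h_j$. Applying $T_c$ gives $q_j-q_{j-1}\le\nu h_{j-1}(0)$. Since $q_j>q_{j-1}$, we conclude that
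\[
\frac{q_{j+1}-q_j}{h_j(0)}\ge\frac{q_j-q_{j-1}}{h_{j-1}(0)}>0.
\]
Together with \eqref{eq:hazard}, this gives $q_{j+1}/q_j>q_j/q_{j-1}$.
\end{proof}

\subsection{The opening profile}

For the rest of \S\ref{sec:ends} the service times are exponential. For $b>1$, let $\sigma_b\in(0,1)$ solve $\sigma=e^{-b(1-\sigma)}$. The classical $D/M/1$ formulas \cite{Asm} are $p^b=1-\sigma_b$ and $\E W^b=\sigma_b/(1-\sigma_b)$. They give
\begin{equation}\label{eq:DM1}
q^b=\frac1{1-\sigma_b},\qquad D(b)=\frac{\sigma_b}{(1-\sigma_b)(1-b\sigma_b)}.
\end{equation}

\begin{proposition}\label{prop:opening}
For exponential service times, $L_1<L_2<L_3<\cdots$.
\end{proposition}

Here we need log-concavity of $q$ at two equal gaps. This is harder than the log-convexity in Lemma~\ref{lem:flatclose}, and it is the reason for the exponential assumption.

\begin{lemma}\label{lem:q}
Let $x$ be a nondecreasing admissible opening schedule with $x_j=x_{j+1}=c>0$. If $x^*\le2$, or if $c\ge1+\log x^*$, then $q_{j-1}q_{j+1}\le q_j^2$.
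\end{lemma}

\begin{lemma}\label{lem:light}
Let $x^*>2$. If an admissible opening schedule has $x_{l-1}=x_l=c$ and $D_l\le\gamma$, then $c>1+\log x^*$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:opening}]
We first note that, in the setting of Lemma~\ref{lem:q},
\begin{equation}\label{eq:down}
\pi_j\le\pi_{j-1}\quad\Longrightarrow\quad\pi_{j+1}\le\pi_j .
\end{equation}
Indeed, $\lambda=q_{j-1}/q_j\ge1$ because $x$ is nondecreasing, and $p_j\le\lambda p_{j-1}$. By Lemma~\ref{lem:compare}(a), $F_j\le\lambda F_{j-1}$. Applying $K_c$ gives $p_{j+1}\le\lambda p_j$, while Lemma~\ref{lem:q} gives $q_{j+1}\le q_j/\lambda$.

In the opening session, set $x_j=x^*$ for $j>N$, and minimize \eqref{eq:rel} subject to $x_1\le\dots\le x_N\le x^*$. For $k\ge N$, the $k$th term is at least $(U-k(x^*-1)-\E W^*)^+$. So the sum grows at least quadratically in $U$, and a minimizer exists. Let $\mu_j\ge0$ be the multiplier of $x_j\le x_{j+1}$, for $1\le j\le N$, and put $\mu_0=0$. Then
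\[
D_j-\gamma=\mu_j-\mu_{j-1}\quad(1\le j\le N),\qquad\pi_j-1=\mu_{j+1}-2\mu_j+\mu_{j-1}\quad(1\le j<N).
\]

Suppose that $i\ge0$, $i+2\le l<N$, $\mu_i=\mu_l=0$, and $\mu_j>0$ for $i<j<l$. Then $x_{i+1}=\dots=x_l$. We have $\pi_i\ge1$ (note that $\pi_0=q_0$), $\pi_l>1$, and $\pi_j<1$ for some $j$ in between. The common gap is positive because $p_l>0$. Since $D_l<\gamma$, Lemma~\ref{lem:light} shows that Lemma~\ref{lem:q} applies on this block. By \eqref{eq:down}, $\pi$ is nonincreasing from the first $j>i$ with $\pi_j<1$ up to $l$. This contradicts $\pi_l>1$.

Hence there is $i<N$ such that $\mu_j=0$ for $j\le i$ and $\mu_j>0$ for $i<j<N$. Write $c=x_{i+1}=\dots=x_N$. If $c<x^*$, then $\mu_N=0$ and $D_N\le\gamma$. So Lemma~\ref{lem:sens} gives $x^*-c\le C\varphi_N$ for large $N$. For $1\le j\le i$ we have $D_j=\gamma$ and $\pi_j\ge1$, hence $x_j>0$. Thus $u_j\le C\varphi_j$ for all $j$.

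If $1\le i<N-1$, then $\pi_i>1$ and $q_i\le q^c$. So $p_i>p^c$, and $F_i\ge F^c$ by Lemma~\ref{lem:compare}(c). The last inequality is trivial for $i=0$. It follows that $F_j\ge F^c$, $G_j\le G^c$ and $D_{j+1}\le D(c)$ for $i\le j<N$. In all cases, therefore, $0\le\mu_j\le j(D(c)-\gamma)$ for $j<N$. As $N\to\infty$, a subsequence of the minimizers converges to a nondecreasing balanced opening schedule. By uniqueness, this schedule is $L$.

Suppose $L_j=L_{j+1}=c$. If $j=1$, then $p_2<p_1$ and $q_2\le q_1$, contradicting $\pi_1=\pi_2$. If $j\ge2$, then by Lemma~\ref{lem:light} the proof of \eqref{eq:down} applies, and equality holds throughout it. This forces $F_j=\lambda F_{j-1}$ on $[0,c]$. But for positive gaps, $e^y(1-F_j(y))$ is a polynomial of degree exactly $j-1$ on $[0,\infty)$, so this is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
Write $x=x^*$, $\sigma=\sigma_x$ and $t=x\sigma$. Then $t$ is the root in $(0,1)$ of $te^{-t}=xe^{-x}$, and it decreases in $x$. Suppose $c\le c_1:=1+\log x$. Then
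\[
\PP(W_l>0)\ge\PP(S_l>c_1\text{ or }S_{l-1}+S_l>2c_1)=e^{-c_1}(1+c_1e^{-c_1}).
\]
We have $G_l\ge G^*$. Given $W_l>0$, the variable $W_l$ stochastically dominates $S$. Hence $D_l\ge\PP(W_l>0)\,\E G^*(S)$, where $\E G^*(S)=(q^*-1)e^x=e^t/(1-\sigma)$. By \eqref{eq:DM1},
\[
\frac{D_l}{\gamma}\ge\frac{(1-t)e^{t-1}}{t}\Big(1+\frac{1+\log x}{ex}\Big).
\]
The first factor decreases in $t$. If $x\ge9/4$, then $t<1/3$, and the first factor exceeds $2e^{-2/3}>1$. If $2<x<9/4$, then $t<0.41$, and the two factors exceed $0.79$ and $1.27$, whose product exceeds $1$. In both cases $D_l>\gamma$.
\end{proof}

\subsection{Log-concavity of the busy period}

We now prove Lemma~\ref{lem:q}. For $x^*\le2$ we reduce it to schedules whose gaps pass from one value to another in at most two steps. These are covered by the next lemma.

\begin{lemma}\label{lem:kink}
Let $0<c\le a\le b$ and $1<b\le2$. Put $G^{[0]}=\one+T_aG^b$, $G^{[m+1]}=\one+T_cG^{[m]}$ and $Q_m=G^{[m]}(0)$. Then $Q_mQ_{m+2}\le Q_{m+1}^2$ for all $m\ge0$.
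\end{lemma}

We use formal power series. For a function $\psi$ that vanishes on $(-\infty,0)$, let
\[
\hat\psi(z)=\sum_{r\ge0}z^r\,\E\psi(S_1+\dots+S_{r+1}),\qquad \Pi_c(z)=e^{c(z-1)}.
\]
Counting the services completed during a gap $c\ge0$ gives
\begin{equation}\label{eq:gf}
T_c\psi(0)+z\,\widehat{T_c\psi}=\Pi_c\hat\psi .
\end{equation}
The type of a series is the type of its coefficient sequence. Multiplication by $\Pi_c$ preserves type $(+,-)$. We need two further facts.
\begin{enumerate}
\item[(P1)] The series $(1-z)/(\Pi_c-z)$ has nonnegative coefficients, and $1/(\Pi_c-z)$ has positive coefficients. This holds because $(\Pi_c-z)/(1-z)=e^{-c}-\sum_{i\ge1}\PP(\text{Poisson}(c)>i)z^i$.
\item[(P2)] If $\sum_r a_rz^r$ has positive coefficients and its reciprocal $\sum_i b_iz^i$ has $b_i\ge0$ for $i\ge2$, then $(a_r)$ is log-concave. Indeed, $b_0a_r/a_{r-1}=-b_1-\sum_{i=2}^rb_ia_{r-i}/a_{r-1}$, and by induction the last sum is nondecreasing in $r$. This is the familiar log-concavity of scale functions of skip-free walks.
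\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:q}]
The claim involves only $x_j,x_{j+1},\dots$, so we may take $j=1$. We must show that $q_0q_2\le q_1^2$. By continuity we may assume that $x_k=x^*$ for all large $k$. The case $c=x^*$ is trivial, so let $c<x^*$.

\emph{Case 1: $x^*\le2$.} Put $y_k=\sum_{l\le k}(x_l-c)$. This sequence is convex, with $y_0=y_1=y_2=0$. For $b\in(\max(c,1),x^*]$ and real $\tau\ge2$, let $\tilde x$ be the schedule that corresponds in the same way to $\tilde y_k=(b-c)(k-\tau)^+$. Its gaps equal $c$ up to index $\lfloor\tau\rfloor$, then take one value $a\in[c,b]$, and equal $b$ thereafter. Define $\tilde G_k$ and $\tilde q_k$ from $\tilde x$ as in \S\ref{sec:foc}; they are finite since $b>1$. Lemma~\ref{lem:kink} gives $\tilde q_0\tilde q_2\le\tilde q_1^2$. It therefore suffices to find $(b,\tau)$ with $\tilde q_2=q_2$, $\tilde q_1=q_1$ and $\tilde q_0\ge q_0$.

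Let $\zeta_k=G_k(\cdot-y_k)-\tilde G_k(\cdot-\tilde y_k)$. For $y\ge\max(y_{k-1},\tilde y_{k-1})$,
\begin{equation}\label{eq:rolle}
\zeta_{k-1}(y)=\E\zeta_k(y+S-c)=e^{y-c}\,\Theta_k(y-c),\qquad\Theta_k(v):=\int_v^\infty e^{-s}\zeta_k(s)\,ds.
\end{equation}
For smaller $y$, $\zeta_{k-1}(y)$ is zero or has the sign of $\tilde y_{k-1}-y_{k-1}$. The function $\Theta_k$ tends to $0$ at infinity and is monotone on each interval where $\zeta_k$ has one sign. So $\Theta_k$ is of every type that $\zeta_k$ is. If moreover $\Theta_k(0)=0$, the first sign can be deleted from the type, because $\zeta_k$ vanishes on $(-\infty,0)$.

For large $k$, $\zeta_k$ has everywhere the weak sign of $\tilde y_k-y_k$. To see this, note that $G_k=G^*\le G^b=\tilde G_k$, and that $\tilde y_k<y_k$ for large $k$ if $b<x^*$. By backward induction, $\zeta_3$ is of every type that the sequence $(\tilde y_k-y_k)_{k\ge3}$ is. This sequence is nonpositive for $k\le\tau$ and concave for $k\ge\tau$. So it is of type $(-,+,-)$. It is of type $(+,-)$ when $\tau=2$, and of type $(-,+)$ when $b=x^*$.

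Choose $b_0\in(\max(c,1),x^*]$ with $q^{b_0}=q_2$. This is possible because $q^*\le q_2<\sum_mT_c^m\one(0)$. Let $b\in[b_0,x^*]$. As $\tau$ runs over $[2,\infty)$, the number $\tilde q_2$ increases continuously and strictly from $q^b\le q_2$ to $\sum_mT_c^m\one(0)$. So there is a unique $\tau(b)$ with $\tilde q_2=q_2$. It is continuous in $b$, and $\tau(b_0)=2$.

Take $\tau=\tau(b)$. Then $\zeta_2(0)=0$, so $\Theta_3(0)=0$. At $b=b_0$ this gives $\zeta_2\le0$, and hence $q_1\le\tilde q_1$. At $b=x^*$ it gives $\zeta_2\ge0$, and hence $q_1\ge\tilde q_1$. So $q_1=\tilde q_1$ for some $b$. For this $b$, the function $\zeta_2$ is of type $(+,-)$ and $\Theta_2(0)=0$. Therefore $\zeta_1\le0$, and $q_0-\tilde q_0=\zeta_0(0)\le0$.

\emph{Case 2: $c\ge1+\log x^*$.} Let
\[
H(z)=\frac{\rho}{\Pi_{x^*}(z)-\rho z}=\frac{x^*}{\Pi_1(x^*z)-x^*z},\qquad\text{so that}\quad \Pi_{x^*}H=\rho(1+zH).
\]
By (P1) and (P2), the coefficients $H_r$ are positive and log-concave. Also $H_0=ex^*$. Call a series $V$ \emph{tame} if $V_r/H_r$ is nonnegative and nonincreasing in $r$. We claim that
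\begin{equation}\label{eq:tame}
V\text{ tame},\quad0\le w\le x^*,\quad \Pi_wV=\kappa+zV'\qquad\Longrightarrow\qquad V'\text{ tame and }V'_0\le H_0\kappa .
\end{equation}
Indeed, $V-\lambda H$ is of type $(+,-)$ for every $\lambda$, so the coefficientwise ratio of $\Pi_wV$ to $\Pi_wH$ is nonincreasing. The ratio of $\Pi_wH$ to $\Pi_{x^*-w}\Pi_wH=\rho(1+zH)$ is also nonincreasing, because $\Pi_wH$ has log-concave coefficients. Multiplying the two ratios proves \eqref{eq:tame}.

Put $V^k=(1-z)\hat G_k$. By \eqref{eq:gf}, $\Pi_{x_k}V^k=(q_{k-1}-1)+z(V^{k-1}-q_{k-1})$. Adding a positive constant preserves tameness, so $V^{k-1}$ is tame whenever $V^k$ is. Start the recursion for $G$ from $\one$ at a distant index, where $V=1$, and let that index tend to infinity. This shows that every $V^k$ is tame.

Now let $\Delta_k=G_k-G_{k+1}$, which vanishes for large $k$. By \eqref{eq:gf},
\[
\Delta_k(0)+z\hat\Delta_k=\Pi_{x_{k+1}}\hat\Delta_{k+1}+\int_{x_{k+1}}^{x_{k+2}}\Pi_wV^{k+2}\,dw .
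\]
By \eqref{eq:tame} and backward induction, each $\hat\Delta_k$ is tame and $\E\Delta_k(S)\le ex^*\Delta_k(0)$. Hence
\[
q_0-q_1=e^{-c}\,\E\Delta_1(S)\le x^*e^{1-c}(q_1-q_2)\le q_1-q_2,
\]
which implies $q_0q_2\le q_1^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kink}]
Write $\sigma=\sigma_b$, $q=q^b$ and $A=\hat G^b$. By \eqref{eq:gf}, $q+zA=(1-z)^{-1}+\Pi_bA$. With \eqref{eq:DM1}, this gives
\[
\frac qA=(1-z)\,\frac{\Pi_b-z}{\sigma-z}=(1-z)\Big(1-\sum_{r\ge0}\chi_rz^r\Big),\qquad\chi_r=\sigma\int_0^be^{-\sigma v}\frac{v^r}{r!}\,dv .
\]
Here $\sum_r\chi_r=1$. Since $b\le2$, we have $\chi_{r+1}\le\chi_r$ for $r\ge1$. So the coefficient of $z^r$ in $1/A$ is nonnegative for $r\ge2$. By (P2), $A$ has log-concave coefficients.

Let $Y=1/\big((1-z)(\Pi_c-z)\big)$. Then $\Pi_cY=zY+(1-z)^{-1}$. Moreover,
\[
\frac{qY}{A}=\frac{1-\sum_r\chi_rz^r}{1-z}\cdot\frac{1-z}{\Pi_c-z}
\]
has nonnegative coefficients, by (P1). Put $B_{-1}=\Pi_{a-c}A+Y$, and $B_m=\hat G^{[m]}+Y$ for $m\ge0$. Adding $Y$ makes the recursion homogeneous: by \eqref{eq:gf},
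\begin{equation}\label{eq:B}
\Pi_cB_{m-1}=Q_m+zB_m,\qquad m\ge0.
\end{equation}

Let $\lambda\ge1$. Since $z(\hat G^{[0]}-A)=(\Pi_a-\Pi_b)A-(Q_0-q)$,
\[
\frac{B_0-\lambda B_{-1}}{A}=1+\frac1z\Big(\Pi_a-\Pi_b-\frac{Q_0-q}{A}\Big)-\lambda\Pi_{a-c}-(\lambda-1)\frac YA .
\]
We have $Q_0\ge q$. For $r\ge2$, the function $v\mapsto e^{-v}v^r$ increases on $[0,2]$, so the coefficient of $z^r$ in $\Pi_a-\Pi_b$ is nonpositive. Thus every coefficient on the right side, other than the constant one, is nonpositive. Multiplying by $A$ shows that $B_0-\lambda B_{-1}$ is of type $(+,-)$. By \eqref{eq:B} and induction, so is
\[
(Q_{m+1}-\lambda Q_m)+z(B_{m+1}-\lambda B_m)\qquad\text{for every }m\ge0.
\]
Take $\lambda>Q_{m+1}/Q_m$, and note that this ratio is at least $1$. Then $B_{m+1}-\lambda B_m$ has nonpositive coefficients, and \eqref{eq:B} gives $Q_{m+2}\le\lambda Q_{m+1}$.
\end{proof}

\section{The top of the dome}\label{sec:top}

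We return to Assumption~\ref{ass}. For an admissible schedule with positive gaps, define
\[
\xi_i=(K_{x_i}-K)F_{i-1},\qquad\eta_k=(T_{x_k}-T)G_k,\qquad\xi_0=\one-F^*,\qquad\eta_{n+1}=(1+\gamma)\one-G^* .
\]
In sessions that start at $0$, and in sessions that end at $n$, we have respectively
\begin{equation}\label{eq:duh}
F_j-F^*=\sum_{i=0}^jK^{j-i}\xi_i,\qquad G_j-G^*=\sum_{k=j+1}^{n+1}T^{k-1-j}\eta_k .
\end{equation}
For $y\ge0$,
\begin{equation}\label{eq:xi}
\xi_i(y)=-\int_{x_i}^{x^*}\!\!\int g(y+w-s)\,dF_{i-1}(s)\,dw,\qquad\eta_k(y)=\int_{x_k}^{x^*}\!\!\int g(s-y+w)\,dG_k(s)\,dw,
\end{equation}
where the inner integrals include the atoms at $0$. Fix $\beta'\in(\beta,\theta_{x^*})$, so that $\E e^{\beta'W^*}<\infty$, and put $u_0=u_{n+1}=1$ for the terms $\xi_0$ and $\eta_{n+1}$. By \eqref{eq:dom} and the exponential bounds on $g$, the balanced schedules satisfy
\begin{equation}\label{eq:env}
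|\xi_i(y)|\le Cu_ie^{-\beta'y},\qquad|\eta_k(y)|\le Cu_ke^{\beta y/2}.
\end{equation}
So Lemma~\ref{lem:llt} applies to these functions. For the balanced opening and closing schedules, respectively, put
\[
\alpha=\sum_{i\ge0}\rho^{-i}\Lambda_K(\xi_i),\qquad\alpha'=-\sum_{k\le n+1}\rho^{k-n-1}\Lambda_T(\eta_k).
\]
Both series converge absolutely, by Proposition~\ref{prop:profiles}. They measure the influence of the two ends on distant customers. The next lemma shows that the optimal shortening of the gaps does not cancel this influence.

\begin{lemma}\label{lem:amp}
$\alpha>0$ and $\alpha'>0$.
\end{lemma}

Let $a_1=g(\cdot+x^*)\one$ and $a_{r+1}=Ka_r$. Put $t_m=\sum_{r>m}a_r(0)$ for $m\ge0$, and $M_l=\sum_{m\ge|l|}t_m$ for $l\in\Z$. By Lemma~\ref{lem:llt}, $t_m\le C\varphi_m$ and $M_l\le C\varphi_{|l|}$.

\begin{lemma}\label{lem:wiener}
There is a sequence $(N_l)_{l\in\Z}$ with $\sum_l|N_l|\rho^{-|l|}<\infty$ that is a convolution inverse of $(M_l)$.
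\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:shape} and~\ref{thm:dome}]
Take any sequence of pairs $(n,j)$ with $\min(j,n-j)\to\infty$. Write $u=x^*-x^{(n)}$ and $\omega=\varphi_j+\varphi_{n-j}$. By Theorem~\ref{thm:plateau}, along a subsequence,
\[
\varphi_j/\omega\to\vartheta\in[0,1],\qquad u_{j+l}/\omega\to v_l\quad(l\in\Z),\qquad0\le v_l\le C\rho^{-|l|}.
\]

We first linearize near $j$. For $y\ge0$, let
\[
f(y)=\int g(y+x^*-s)\,dF^*(s),\qquad\tilde f(y)=\int g(s-y+x^*)\,dG^*(s).
\]
These are the densities of $F^*$ and $G^*$ on $(0,\infty)$. They satisfy $f=p^*a_1+Kf$ and $\tilde f=q^*g(x^*-\cdot)\one+T\tilde f$. Iterating, and reversing the path in the second case, gives
\[
K^mf(0)=p^*t_m,\qquad T^m\tilde f(0)=q^*t_m .
\]
Fix $l$. By continuity, $F_{j+l}\to F^*$ and $G_{j+l}\to G^*$. So \eqref{eq:xi} gives $\xi_{j+l}/\omega\to-v_lf$ and $\eta_{j+l}/\omega\to v_l\tilde f$ at every $y\neq x^*$. By \eqref{eq:env} and dominated convergence, for fixed $m$,
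\begin{equation}\label{eq:near}
K^m\xi_{j+l}(0)/\omega\to-p^*t_mv_l,\qquad T^m\eta_{j+l}(0)/\omega\to q^*t_mv_l .
\end{equation}

Now evaluate the first sum in \eqref{eq:duh} at $0$, with $j+l$ in place of $j$. Fix a large $J$ and split the sum into three parts. The terms with $i\ge j+l-J$ are covered by \eqref{eq:near}. For $i\le J$, the function $\xi_i=F_i-KF_{i-1}$ converges uniformly to its value under the opening schedule, within the envelope \eqref{eq:env}. By Lemma~\ref{lem:llt}, the corresponding term divided by $\omega$ tends to $\vartheta\rho^{l-i}\Lambda_K(\xi_i)$. The remaining terms contribute at most
\[
C\sum_{J<i<j+l-J}\varphi_{j+l-i}(\varphi_i+\varphi_{n-i})\le C_lJ^{-1/2}\omega .
\]
The second sum in \eqref{eq:duh} is treated in the same way. Letting $J\to\infty$, we obtain
\begin{align*}
(p_{j+l}-p^*)/\omega&\to\alpha\vartheta\rho^l-p^*\sum_{m\ge0}t_mv_{l-m},\\
(q_{j+l}-q^*)/\omega&\to-\alpha'(1-\vartheta)\rho^{-l}+q^*\sum_{m\ge0}t_mv_{l+1+m}.
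\end{align*}
Since $p_{j+l}q_{j+l}=p^*q^*$ and $\omega\to0$, the first limit divided by $p^*$ and the second divided by $q^*$ sum to zero. Put $d_l=v_l-v_{l+1}$, so that $v_{l-m}-v_{l+1+m}=\sum_{|r|\le m}d_{l+r}$. Then
\[
\sum_{r\in\Z}M_rd_{l+r}=\frac{\alpha}{p^*}\,\vartheta\rho^l-\frac{\alpha'}{q^*}(1-\vartheta)\rho^{-l},\qquad l\in\Z.
\]
By Lemma~\ref{lem:wiener}, this equation has only one solution with $|d_l|\le C\rho^{-|l|}$. Hence
\[
d_0=\kappa_L\vartheta-\kappa_R(1-\vartheta),\qquad\kappa_L=\frac{\alpha}{p^*\sum_rM_r\rho^r},\qquad\kappa_R=\frac{\alpha'}{q^*\sum_rM_r\rho^r}.
\]
These constants are positive by Lemma~\ref{lem:amp}. Since $d_0$ is the limit of $(x^{(n)}_{j+1}-x^{(n)}_j)/\omega$, and the original sequence was arbitrary, \eqref{eq:incr} follows.

Choose $\lambda\in(1,1/\rho)$, and put $r_j=\kappa_L\varphi_j/(\kappa_R\varphi_{n-j})$. By \eqref{eq:incr}, there is $j_0$ such that, for $j_0\le j\le n-j_0$, the difference $x^{(n)}_{j+1}-x^{(n)}_j$ is positive when $r_j>\lambda$ and negative when $r_j<1/\lambda$. Since $r_{j+1}\le\rho^2r_j$, at most one index has $r_j\in[1/\lambda,\lambda]$. Moreover, $r_j$ passes $1$ within a bounded distance of $n/2$. For $j>n-j_0$, the differences are negative when $n$ is large, by Propositions~\ref{prop:profiles} and~\ref{prop:closing}. This proves Theorem~\ref{thm:shape}.

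For exponential service times, the differences with $j<j_0$ are positive when $n$ is large, by Propositions~\ref{prop:profiles} and~\ref{prop:opening}. This proves Theorem~\ref{thm:dome}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
Consider the opening schedule, and put $\alpha_j=\rho^{-j}\Lambda_K(F_j-F^*)$. By \eqref{eq:duh} and \eqref{eq:env}, $\alpha_j\to\alpha$ and $|\alpha_{j+1}-\alpha_j|\le C\rho^{-j}u_{j+1}$. We claim that
\begin{equation}\label{eq:harnack}
u_{j+1}\le C\varphi_j\alpha_j,\qquad j\ge1.
\end{equation}
Since $u_{j+1}>0$, the claim gives $\alpha_j>0$ and $\alpha_{j+1}\ge(1-Cj^{-3/2})\alpha_j$. Hence $\alpha>0$.

To prove \eqref{eq:harnack}, let $x'$ agree with $L$ up to index $j$ and equal $x^*$ afterwards. Then $\pi'_{j+r}-1=q^*K^r(F_j-F^*)(0)$, and $D'_l\to\gamma$ as $l\to\infty$. Also $q_j\le\E G_j(W_j)=1+\gamma$, so $p_j\ge1/(1+\gamma)$. By \eqref{eq:step} and \eqref{eq:sens},
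\[
q^*\sum_{r\ge1}K^r(F_j-F^*)(0)=\gamma-D'_{j+1}\ge\frac{\delta\,u_{j+1}}{1+\gamma}.
\]
Fix a nonzero continuous $\psi\ge0$ supported in $[0,u_1]$. We have $\sum_{r\ge1}K^{j+r}\psi(0)\le C\varphi_j$. So, with $\nu=\epsilon u_{j+1}/\varphi_j$ and a small constant $\epsilon>0$, there is $r\ge1$ for which
\[
\nu K^{j+r}\psi-K^r(F_j-F^*)
\]
is negative at $0$. This function is of type $(+,-)$, by Lemma~\ref{lem:cross}(i) applied to $\Phi_i=F^*+\nu K^i\psi$ and $\Psi_i=F'_i$; the initial condition holds because $s_0\ge u_1$. The function is therefore nonpositive. Applying $\Lambda_K$ gives $\alpha_j\ge\nu\Lambda_K(\psi)$, which is \eqref{eq:harnack}.

For the closing schedule, put $\alpha'_j=-\rho^{j-n}\Lambda_T(G_j-G^*)$. Then $\alpha'_j\to\alpha'$ as $j\to-\infty$, and $|\alpha'_{j-1}-\alpha'_j|\le C\rho^{j-n}u_j$. As before, it suffices to show that $u_j\le C\varphi_{n-j}\alpha'_j$. Let $x'$ equal $x^*$ up to index $j$ and agree with the closing schedule afterwards. By \eqref{eq:step} and \eqref{eq:sens},
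\[
p^*\sum_{r\ge1}T^r(G_j-G^*)(0)=D'_j-\gamma\le-\delta p^*u_j .
\]
So, with $\nu=\epsilon u_j/\varphi_{n-j}$, there is $r\ge1$ for which $T^r(G_j-G^*)+\nu T^{n-j+r}\one$ is negative at $0$. This function is of type $(+,-)$, by Lemma~\ref{lem:cross}(ii) applied to $G'_k$ and $G^*-\nu T^{n-k}\one$ for $j-r\le k\le n$. It is therefore nonpositive, and applying $\Lambda_T$ gives $\alpha'_j\ge\nu\Lambda_T(\one)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wiener}]
By log-concavity of $g$, the ratio $a_2/a_1$ is nondecreasing on $[0,\infty)$. By Lemma~\ref{lem:cross}(i), $\lambda a_r-a_{r+1}$ is of type $(+,-)$ for all $r\ge1$ and $\lambda>0$. Taking $\lambda<a_{r+1}(0)/a_r(0)$ and applying $K$ shows that $(a_r(0))$ is log-convex. Sums of log-convex sequences are log-convex, so $(M_l)_{l\ge0}$ is log-convex.

Let $\rho\le s\le1/\rho$ and $m_l=M_ls^l$ for $l\ge0$. This sequence is positive, log-convex and summable. It is therefore convex and strictly decreasing, and $m_0-2m_1+m_2\ge(m_0-m_1)^2/m_0>0$. As in P\'olya's criterion, two summations by parts express $\sum_{l\in\Z}m_{|l|}e^{il\theta}$ as a nonnegative combination of Fej\'er kernels, in which the constant kernel has weight $m_0-2m_1+m_2$. So this sum is positive. Averaging over $s$ and $1/s$ gives
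\[
\operatorname{Re}\sum_{l\in\Z}M_lz^l>0,\qquad\rho\le|z|\le1/\rho.
\]
By Gelfand's form of Wiener's lemma \cite{GRS}, an element of the convolution algebra $\ell^1(\Z,\rho^{-|l|})$ is invertible if its Laurent series has no zero in this annulus.
\end{proof}

\section{Conclusions}\label{sec:concl}

The dome reflects the two ends of the session. The first customers meet an unusually empty system, and the last customers have few successors to delay. Both effects shorten the optimal gaps, and both decay like $m^{-3/2}\rho^m$ with the distance $m$ from the end concerned. They balance within a bounded distance of the middle, and this is where the longest gap lies. Equal spacing, which is asymptotically optimal in \cite{AAH,ZDHW}, describes the plateau. In the present model it loses only a bounded amount of total cost, whatever the length of the session.

Three questions remain open. First, our threshold $n_0$ depends on $\gamma$ and is not explicit. We expect the dome shape to hold for every $n$ when the service times are exponential, but we have not proved this. Second, for other log-concave laws we have not ordered the first $j_0$ gaps. The main missing ingredient is a substitute for Lemmas~\ref{lem:q} and~\ref{lem:light}. Third, no-shows place an atom at zero in the effective service time. This destroys the log-concavity used in Lemma~\ref{lem:cross}, so the models of \cite{AAH} and \cite{HM} with no-shows require a further argument.

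\end{document}
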